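\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\Iex}{\mc I_{\mathrm{ex}}}
\newcommand{\Irw}{\mc I_{\mathrm{rw}}}
\newcommand{\Ifl}{\mc I_{\mathrm{fl}}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{A short proof of the LDP for a slowed RW\\ driven by a symmetric exclusion process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Avena, Jara and V\"ollering proved a joint path large deviation principle (LDP) for a symmetric exclusion process and a slowed random walk (RW) driven by it. We give a short proof of their theorem, for arbitrary non-negative local jump rates. The environment is never tilted. The walk is tilted by a feedback rule which divides its jump rates by their mean values at the density it currently sees. The tilted walk follows a prescribed path however rough the density is, so that no perturbed hydrodynamic limit, no smoothing of the density and no Orlicz spaces are needed.
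\end{abstract}

\section{Introduction}

\subsection{Background}
The symmetric exclusion process is a basic example of a dynamic random environment that mixes slowly. Walks driven by it are studied in \cite{AdHR}, \cite{HS}, \cite{HKT}, among others. Avena, Franco, Jara and V\"ollering \cite{AFJV} introduced a scaling in which the walk is $n$ times slower than the exclusion particles, and proved a law of large numbers. The corresponding LDP is due to Avena, Jara and V\"ollering \cite{AJV}, and the equilibrium fluctuations were found by Jara and Menezes \cite{JM}. The purpose of this article is to simplify the proof of the LDP.

\subsection{The model and the proof at a glance: an example}
Run the exclusion process at rate $n^2$ on a circle of $n$ sites. At rate $n$, let a walker step to the right if it stands on a particle and to the left if it stands on a hole. Where the density is $\rho$, the two kinds of steps occur at mean rates $n\rho$ and $n(1-\rho)$. According to \cite{AJV}, the cost of seeing a density evolution $\pi$ together with a trajectory $x$ is $\Iex(\pi)+\Irw(x|\pi)$. The first term is the cost of $\pi$ alone. The second is the cost of $x$ for a walk that jumps with the mean rates.

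The delicate half is the lower bound. If the jump rates are multiplied by functions of time, the walk follows an ODE whose vector field is only as regular as $\pi$. One is then led to smooth both $\pi$ and $x$, and to control a non-convex functional along the approximation.

Suppose instead that we want right and left steps at given rates $n\lambda^+_t$ and $n\lambda^-_t$. Let the walker measure the density $\rho$ in a small macroscopic box around itself, and multiply its rates by
\[
\frac{\lambda^+_t}{\rho}\qquad\text{and}\qquad\frac{\lambda^-_t}{1-\rho}.
\]
After averaging, the density cancels and there is no ODE to solve. The averaging fails only with superexponentially small probability, so it remains valid on the event that the environment is close to $\pi$. The probability of that event is already known.

\subsection{Discussion}
The theorem and its rate function are those of \cite{AJV}, which contains the only earlier proof known to us. From there we keep the use of a superexponential estimate at the walker's position, the use of finite energy to define the density along the path, and the exponential martingale of the upper bound. None of the lemmas of \cite{AJV} is assumed. Besides textbook tools, we quote the LDP for Poisson processes and the LDP of Kipnis, Olla and Varadhan \cite{KOV} for the environment alone. The proof in \cite{AJV} also rests on \cite{KOV}, whose intermediate results it imports and whose steps it repeats for the coupled system. We need only the final statement.

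Apart from the feedback rule, there are three simplifications.
\begin{itemize}
\item[i)] Every tilted law is at most $e^{Cn}$ times a law under which walk and environment are independent. Superexponential bounds need only be proved for the latter.
\item[ii)] One average over permutations replaces the one-block estimate, the two-blocks estimate and the equivalence of ensembles.
\item[iii)] Finite energy is read off from the formula for $\Iex$, with no probabilistic estimate.
\end{itemize}

The ingredients have precedents. Tilting by the ratio of a desired rate to the actual rate, and writing the cost as a minimum over jump fluxes, are classical for Markov jump processes; see \cite{SW}, \cite{AAPR} and the references there. The Feynman--Kac route to superexponential estimates comes from \cite{KOV}. Our permutation argument combines the standard path decomposition of a transposition (see \cite{KL}, \cite{AJV}) with the comparison of sampling with and without replacement \cite{DF}. A related replacement lemma, proved by telescoping, appears in \cite{JM}. The energy bound is the usual duality argument for the heat equation. Mixing $\pi$ with a constant to avoid the densities $0$ and $1$ is done in \cite{KL} and \cite{AJV}.

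\subsection{Organization of the article}
Sections \ref{s:model} and \ref{s:results} give the model, the quoted results and the theorems. Section \ref{s:tilt} introduces the tilted laws. The superexponential and energy estimates are proved in Sections \ref{s:super} and \ref{s:energy}. Section \ref{s:upper} contains the upper bound, and Section \ref{s:lower} contains the lower bound and the end of the proof.

\section{The model}\label{s:model}

\subsection{The environment}
Fix $T>0$. Let $\bb T=\bb R/\bb Z$, $\bb T_n=\frac1n\bb Z/\bb Z$ and $\Omega_n=\{0,1\}^{\bb T_n}$. In the exclusion process $\{\eta^n_t;t\in[0,T]\}$ on $\Omega_n$, the values at the two ends of each of the $n$ nearest-neighbour bonds are exchanged at rate $n^2$. Fix a continuous profile $u_0:\bb T\to(0,1)$. The variables $\eta^n_0(x)$ are independent, with means $n\int_{|r-x|\le 1/2n}u_0(r)\,dr$.

\subsection{The random walk}
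Let $c^+,c^-:\{0,1\}^{\bb Z}\to[0,\infty)$ depend only on the coordinates in a set $A\subset\bb Z$ with $k$ elements, $1\le k<\infty$. These functions may vanish, and their sum need not be constant. The walk $x^n$ starts at $0\in\bb T_n$ and sees the configuration
\[
\xi^n_t(i)=\eta^n_t(x^n_t+i/n),\qquad i\in\bb Z.
\]
Being $n$-periodic, $\xi^n_t$ is also regarded as an element of $\Omega_n$. Given the whole trajectory $\eta^n$, the walk jumps by $z/n$ at rate $nc^z(\xi^n_t)$, for $z=\pm$. Let $y^{n,z}_t$ be $1/n$ times the number of such jumps up to time $t$, and put $y^n=(y^{n,+},y^{n,-})$. Thus $x^n=y^{n,+}-y^{n,-}$ modulo $1$. We write $\bb P_n$ for the law of $(\eta^n,y^n)$ and $\bb E_n$ for its expectation.

The mean of $c^z$ under the Bernoulli product measure of density $\rho$ is
\begin{equation}\label{e:v}
v^z(\rho)=\sum_{\zeta\in\{0,1\}^A}c^z(\zeta)\,\rho^{|\zeta|}(1-\rho)^{k-|\zeta|},\qquad |\zeta|=\sum_{i\in A}\zeta(i).
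\end{equation}
This polynomial is positive on $(0,1)$ unless $c^z\equiv0$.

\subsection{The empirical measures}
Let $\mc M$ be the set of measures on $\bb T$ having a density with values in $[0,1]$. It is compact and metrizable in the weak topology. We identify a measure with its density, taking the continuous version when there is one. The empirical measure $\pi^n_t\in\mc M$ has as density the linear interpolation of $\eta^n_t$.

For $\eps\in(0,\frac14)$ put $\ell=\lfloor\eps n\rfloor$ and $\Lambda=\{-\ell,\dots,\ell\}$. We always take $n$ so large that $\ell\ge1$ and $A\subset\Lambda$. The density measured by the walker is
\[
\rho^{n,\eps}_t=m(\xi^n_t),\qquad\text{where}\quad m(\xi)=\frac1{|\Lambda|}\sum_{i\in\Lambda}\xi(i).
\]

\section{Main results: large deviations}\label{s:results}

\subsection{Topological considerations}
All LDPs have speed $n$, and all spaces $\mc D([0,T];\cdot)$ of c\`adl\`ag paths carry the Skorohod $J_1$ topology. Recall that a continuous path has the same neighbourhoods in this topology as in the uniform one. We use the following local description of an LDP; see \cite[Theorems 4.1.11 and 4.1.18, Lemma 1.2.18, Exercise 4.1.10]{DZ}.

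\begin{proposition}\label{p:local}
Let $X_n$ be random elements of a Polish space $E$, and let $I:E\to[0,\infty]$ be any function. The following are equivalent.
\begin{itemize}
\item[i)] $I$ is a good rate function and $X_n$ satisfies the LDP with rate function $I$.
\item[ii)] $X_n$ is exponentially tight and, for each $p\in E$,
\[
\inf_{O\ni p}\varlimsup_{n\to\infty}\frac1n\log P(X_n\in O)\le -I(p)\le\inf_{O\ni p}\varliminf_{n\to\infty}\frac1n\log P(X_n\in O),
\]
where $O$ runs over open sets.
\end{itemize}
\end{proposition}

\subsection{Large deviation principle for the environment}
For $\pi\in\mc D([0,T];\mc M)$ and $H\in\mc C^{1,2}([0,T]\times\bb T)$ set
\begin{align*}
J(H;\pi)&=\pi_T(H_T)-\pi_0(H_0)-\int_0^T\pi_t(\partial_tH_t+\Delta H_t)\,dt\\
&\qquad-\int_0^T\!\!\int_{\bb T}(\nabla H_t)^2\,\pi_t(1-\pi_t)\,dx\,dt,\\
h(\pi_0|u_0)&=\int_{\bb T}\Big\{\pi_0\log\frac{\pi_0}{u_0}+(1-\pi_0)\log\frac{1-\pi_0}{1-u_0}\Big\}dx,
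\end{align*}
and let $\Iex(\pi)=h(\pi_0|u_0)+\sup_HJ(H;\pi)$.\footnote{We correct two misprints in the way this functional is recalled in the arXiv version of \cite{AJV}. There the arguments of the relative entropy are interchanged, and $J$ has $2\Delta H$ where rate $n^2$ per bond gives $\Delta H$.} Since $h(\cdot|u_0)$ and each $J(H;\cdot)$ are convex, so is $\Iex$.

\begin{proposition}[\cite{KOV}; {\cite[Chapter 10]{KL}}]\label{p:KOV}
The sequence $\pi^n$ satisfies the LDP in $\mc D([0,T];\mc M)$ with good rate function $\Iex$.
\end{proposition}

This is often stated for atomic empirical measures and constant $u_0$. The atomic measures are uniformly close to ours. The case $u_0\equiv\frac12$ implies the general one by Varadhan's lemma, because $\frac1n$ times the logarithm of the ratio of the initial laws equals $\int\{\pi^n_0\log(2u_0)+(1-\pi^n_0)\log(2-2u_0)\}dx+o(1)$, uniformly in the configuration.

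\subsection{Large deviations for the random walk}
Let $\mc A$ be the set of pairs $y=(y^+,y^-)$ of absolutely continuous, non-decreasing functions on $[0,T]$ that vanish at $0$. Our second quoted LDP is part of the classical one for L\'evy processes; see \cite{dA} or \cite[Exercise 5.2.12]{DZ}.

\begin{proposition}\label{p:Poisson}
Let $K>0$ and let $N^{n,\pm}$ be independent Poisson processes of rate $Kn$. Then $\frac1n(N^{n,+},N^{n,-})$ satisfies the LDP in $\mc D([0,T];\bb R^2)$ with a good rate function which is infinite outside $\mc A$.
\end{proposition}

We now recall the rate function of \cite{AJV}. Suppose that $x:[0,T]\to\bb T$ is absolutely continuous, that $x_0=0$, and that $\pi_t$ is continuous at $x_t$ for a.e.\ $t$. By Lemma \ref{l:energy} below, the last condition holds whenever $\Iex(\pi)<\infty$. Write $w^z_t=v^z(\pi_t(x_t))$ and, with $0\cdot\infty=0$,
\begin{equation}\label{e:Irw}
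\Irw(x|\pi)=\int_0^T\Big\{a_tx'_t-\sum_{z=\pm}w^z_t(e^{za_t}-1)\Big\}dt,
\end{equation}
where
\[
a_t=\begin{cases}
\log\dfrac{x'_t+\sqrt{(x'_t)^2+4w^+_tw^-_t}}{2w^+_t},& w^+_tw^-_t>0,\\[2mm]
z\log(|x'_t|/w^z_t),& w^+_tw^-_t=0,\ zx'_t>0,\\
-\infty,& x'_t=0,\ w^-_t=0<w^+_t,\\
+\infty,& x'_t=0,\ w^+_t=0.
\end{cases}
\]
One sets $\Irw(x|\pi)=\infty$ for all other $(\pi,x)$, and also when one of
\begin{equation}\label{e:three}
\int_0^T|x'_t|\log^+|x'_t|\,dt,\qquad\int_0^T(zx'_t)_+\log^+(1/w^z_t)\,dt\quad(z=\pm)
\end{equation}
diverges. The next two statements are the main results of \cite{AJV}.

\begin{theorem}\label{t:walk}
The sequence $x^n$ satisfies the LDP in $\mc D([0,T];\bb T)$ with good rate function $\mc I(x)=\inf_\pi\{\Irw(x|\pi)+\Iex(\pi)\}$.
\end{theorem}

\begin{theorem}\label{t:joint}
The sequence $(\pi^n,x^n)$ satisfies the LDP in $\mc D([0,T];\mc M)\times\mc D([0,T];\bb T)$ with good rate function $\Irw(x|\pi)+\Iex(\pi)$.
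\end{theorem}

It is easier to prove a finer statement, in which the two directions are counted separately. For $\lambda,w\ge0$ let
\begin{equation}\label{e:phi}
\phi(\lambda|w)=\lambda\log\frac\lambda w-\lambda+w=\sup_{a\in\bb R}\{a\lambda-w(e^a-1)\},
\end{equation}
so that $\phi(0|w)=w$, and $\phi(\lambda|0)=\infty$ for $\lambda>0$. For $y\in\mc A$ we always write $\lambda^z=(y^z)'$ and $x=y^+-y^-$ modulo $1$. If $y\in\mc A$ and $\Iex(\pi)<\infty$, define
\[
\Ifl(y|\pi)=\sum_{z=\pm}\int_0^T\phi(\lambda^z_t|w^z_t)\,dt,\qquad\mc J(\pi,y)=\Ifl(y|\pi)+\Iex(\pi).
\]
Otherwise let $\mc J(\pi,y)=\infty$.

\begin{theorem}\label{t:flux}
The sequence $(\pi^n,y^n)$ satisfies the LDP in $\mc E=\mc D([0,T];\mc M)\times\mc D([0,T];\bb R^2)$ with good rate function $\mc J$.
\end{theorem}

In \cite{AJV} the walk is encoded by the measures $dy^{n,\pm}$ on $[0,T]$, with the weak topology. The map $y\mapsto(dy^+,dy^-)$ is continuous on non-decreasing paths, so Theorem \ref{t:flux} gives the LDP in that topology too. The cost of the pair of measures is $\Ifl$. The computation in Section \ref{s:end} shows that the cost of their difference is $\Irw$.

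\section{Tilting measures and exponential martingales}\label{s:tilt}

For $K>0$, a \emph{$K$-tilt} is a pair $\theta$ of bounded measurable functions $\theta^\pm:[0,T]\times\Omega_n\to[0,\infty)$ with $c^z\theta^z\le K$. Under the law $\bb P^\theta_n$, the environment is distributed as before and, given $\eta^n$, the walk jumps by $z/n$ at rate $nc^z(\xi^n_t)\theta^z_t(\xi^n_t)$. The choice $\theta\equiv1$ gives $\bb P_n$. By Girsanov's formula for point processes \cite[Chapter VI]{B}, the density $Z^\theta_n=d\bb P^\theta_n/d\bb P_n$ is given by
\begin{equation}\label{e:Z}
\frac1n\log Z^\theta_n=\sum_{z=\pm}\Big\{\int_0^T\log\theta^z_t(\xi^n_{t-})\,dy^{n,z}_t-\int_0^Tc^z(\xi^n_t)\big(\theta^z_t(\xi^n_t)-1\big)dt\Big\},
\end{equation}
and $\bb E_n[Z^\theta_n\,|\,\eta^n]=1$.

Let $\nu$ be the uniform probability on $\Omega_n$. Under the reference law $\bb Q^K_n$, the exclusion process starts from $\nu$, the processes $ny^{n,\pm}$ are Poisson of rate $Kn$, and all three are independent.

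\begin{lemma}[Domination]\label{l:dom}
For every $K$-tilt, $\bb P^\theta_n\le 2^ne^{2KTn}\,\bb Q^K_n$.
\end{lemma}
\begin{proof}
Any initial law is at most $2^n\nu$. Given $\eta^n$, the density of the law of $y^n$ under $\bb P^\theta_n$ with respect to its law under $\bb Q^K_n$ is a product of one factor $c^z\theta^z/K\le1$ for each jump and the factor $\exp\{n\sum_z\int_0^T(K-c^z\theta^z)\,dt\}\le e^{2KTn}$.
\end{proof}

\section{The superexponential estimate}\label{s:super}

For a bounded measurable $F:[0,T]\times[0,1]\to\bb R$ and $\delta>0$, consider the event
\[
B^{n,\eps}_\delta(F)=\Big\{\max_{z=\pm}\,\sup_{t\le T}\Big|\int_0^tF(s,\rho^{n,\eps}_s)\big\{c^z(\xi^n_s)-v^z(\rho^{n,\eps}_s)\big\}ds\Big|>\delta\Big\}.
\]

\begin{lemma}[Local superexponential estimate]\label{l:super}
For all such $F$ and all $\delta,K>0$,
\[
\lim_{\eps\to0}\varlimsup_{n\to\infty}\frac1n\log\sup_{K\text{-tilts }\theta}\bb P^\theta_n\big(B^{n,\eps}_\delta(F)\big)=-\infty.
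\]
\end{lemma}
\begin{proof}
Fix $z$, omit it from the notation, and put
\[
W_s(\xi)=F(s,m(\xi))\{c(\xi)-v(m(\xi))\}.
\]
As $W$ is bounded uniformly in $n$ and $\eps$, at the price of halving $\delta$ we may restrict $t$ to a fixed finite grid. By Lemma \ref{l:dom}, it then suffices to treat $\bb Q^K_n(\pm\int_0^tW_s(\xi^n_s)ds>\delta/2)$ for fixed $t$.

Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\nu)$, and let $\|g\|=1$. For a permutation $\sigma$ of the sites write $g^\sigma(\xi)=g(\xi\circ\sigma)$. Put $D(g)=\frac12\sum_b\|g^b-g\|^2$, where $b$ runs over the $n$ nearest-neighbour transpositions. We claim that
\begin{equation}\label{e:key}
|\langle W_s,g^2\rangle|\le C\big(\sqrt{\ell D(g)}+1/\ell\big),\qquad C=8k^2\|F\|_\infty\|c\|_\infty.
\end{equation}

If $j$ is chosen uniformly among all maps $A\to\Lambda$, the variables $\xi(j(i))$, $i\in A$, are independent Bernoulli with mean $m(\xi)$. Hence $W_s$ is the average over $j$ of
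\[
W_{s,j}(\xi)=F(s,m(\xi))\{c(\xi)-c(\xi\circ j)\}.
\]
The non-injective maps form a fraction at most $k^2/\ell$, so they contribute at most $C/\ell$ to \eqref{e:key}. An injective $j$ extends to a permutation $\sigma$ of $\Lambda$ which is a product of at most $k$ transpositions. Each of these is a product of nearest-neighbour transpositions in which each of the $2\ell$ bonds of $\Lambda$ occurs at most twice. Since permutations preserve $\nu$, the triangle and Cauchy--Schwarz inequalities give
\[
\|g^\sigma-g\|\le2k\sum_{b\subset\Lambda}\|g^b-g\|\le4k\sqrt{\ell D(g)}.
\]
Since $m^\sigma=m$, we have $W_{s,j}=f-f^\sigma$ with $f=F(s,m)\,c$. Therefore
\[
|\langle W_{s,j},g^2\rangle|=|\langle f^\sigma,(g^\sigma)^2-g^2\rangle|\le2\|f\|_\infty\|g^\sigma-g\|,
\]
and \eqref{e:key} follows.

Under $\bb Q^K_n$ the process $\xi^n$ is a Markov chain started from its reversible measure $\nu$. Its generator $L$ is that of the exclusion process plus that of symmetric random shifts, so $\langle g,Lg\rangle\le-n^2D(g)$. For such a chain and bounded measurable $V$, the Feynman--Kac formula gives \cite[Appendix 1, Lemma 7.2]{KL}
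\[
\log E\exp\int_0^tV_s(\xi^n_s)\,ds\le\int_0^t\sup_{\|g\|=1}\big\{\langle V_s,g^2\rangle+\langle g,Lg\rangle\big\}ds.
\]
Take $V=\pm\gamma nW$ with $\gamma>0$. By Chebyshev's inequality and \eqref{e:key},
\begin{align*}
\frac1n\log\bb Q^K_n\Big(\pm\!\int_0^tW_s(\xi^n_s)\,ds>\frac\delta2\Big)
&\le-\frac{\gamma\delta}2+T\sup_{D\ge0}\Big\{\gamma C\Big(\sqrt{\ell D}+\frac1\ell\Big)-nD\Big\}\\
&=-\frac{\gamma\delta}2+\frac{TC^2\gamma^2\ell}{4n}+\frac{TC\gamma}\ell.
\end{align*}
For $\gamma=\eps^{-1/2}$ the right-hand side converges, as $n\to\infty$, to $-\delta/(2\sqrt\eps)+TC^2/4$. This tends to $-\infty$ as $\eps\to0$.
\end{proof}

\section{The energy estimate}\label{s:energy}

\begin{lemma}[Energy estimate]\label{l:energy}
If $\Iex(\pi)<\infty$, then $t\mapsto\pi_t\in\mc M$ is continuous and $\nabla\pi\in L^2([0,T]\times\bb T)$. In particular, for a.e.\ $t$,
\begin{equation}\label{e:holder}
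|\pi_t(r)-\pi_t(r')|\le\|\nabla\pi_t\|_{L^2(\bb T)}\,|r-r'|^{1/2}\qquad\text{for all }r,r'\in\bb T.
\end{equation}
\end{lemma}
\begin{proof}
The sizes of the jumps of $\pi^n$ tend to $0$ uniformly. A discontinuous path thus has a neighbourhood of probability zero for large $n$, and it has infinite cost by Proposition \ref{p:KOV}.

Let $(\cdot,\cdot)$ and $\|\cdot\|_2$ refer to $L^2([0,T]\times\bb T)$. Given a smooth $G$ with $\|G\|_2\le1$, let $H$ solve the backward heat equation $\partial_tH+\Delta H=\nabla G$ with $H_T=0$. Multiplying by $2H$ and integrating, we get
\[
\|H_0\|^2_{L^2(\bb T)}+2\|\nabla H\|_2^2=2(G,\nabla H)\le1+\|\nabla H\|_2^2.
\]
So $\|H_0\|_{L^2(\bb T)}\le1$ and $\|\nabla H\|_2\le1$. The inequality $J(H;\pi)\le\Iex(\pi)$ now yields $-(\pi,\nabla G)\le\Iex(\pi)+2$. By the Riesz representation theorem $\nabla\pi\in L^2$, and \eqref{e:holder} follows from the Cauchy--Schwarz inequality.
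\end{proof}

We use this to compare the measured density with $\pi_t(x_t)$. For $\mu\in\mc M$ and $r\in\bb T$ let $S_\eps\mu(r)=\frac1{2\eps}\mu([r-\eps,r+\eps])$. On $\bb R^2$ we use the maximum norm.

\begin{lemma}\label{l:density}
Let $\Iex(\pi)<\infty$, $y\in\mc A$ and $0<\eps\le\delta<\frac14$. There is an open set $U_\eps\ni\pi$ such that, for large $n$, on the event $\{\pi^n\in U_\eps\}$,
\begin{equation}\label{e:unif}
\sup_{t\le T}|\rho^{n,\eps}_t-S_\eps\pi_t(x^n_t)|\le\eps.
\end{equation}
If in addition $\|y^n-y\|_\infty\le\delta$, then, with $C$ depending only on $\pi$ and $T$,
\begin{equation}\label{e:L1}
\int_0^T|\rho^{n,\eps}_t-\pi_t(x_t)|\,dt\le C\sqrt\delta.
\end{equation}
\end{lemma}
\begin{proof}
Weak convergence in $\mc M$ implies pointwise convergence of the equi-Lipschitz functions $S_\eps\mu$. So $S_\eps:\mc M\to\mc C(\bb T)$ is continuous, hence uniformly continuous. As $\pi$ is continuous in time, it has an open neighbourhood $U_\eps$ whose elements $\tilde\pi$ satisfy $\sup_t\|S_\eps\tilde\pi_t-S_\eps\pi_t\|_\infty\le\eps/2$. Since $\rho^{n,\eps}_t=S_\eps\pi^n_t(x^n_t)+O(1/\ell)$ uniformly, \eqref{e:unif} follows. If $\|y^n-y\|_\infty\le\delta$, then $S_\eps\pi_t(x^n_t)$ is an average of $\pi_t$ over points within distance $3\delta$ of $x_t$. So \eqref{e:L1} follows from \eqref{e:unif} and \eqref{e:holder}.
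\end{proof}

\section{The upper bound}\label{s:upper}

For $O\subset\mc E$ we abbreviate $\bb P_n((\pi^n,y^n)\in O)$ to $\bb P_n(O)$. From now on, constants $C$ may change from line to line but do not depend on $n$, $\eps$ or $\delta$.

\begin{proposition}\label{p:upper}
For every $(\pi,y)\in\mc E$, with $O$ running over open sets,
\[
\alpha:=\inf_{O\ni(\pi,y)}\varlimsup_{n\to\infty}\frac1n\log\bb P_n(O)\le-\mc J(\pi,y).
\]
\end{proposition}
\begin{proof}
If $\Iex(\pi)=\infty$, then $\alpha=-\infty$ by Propositions \ref{p:local} and \ref{p:KOV}. If $y\notin\mc A$, the same holds by Propositions \ref{p:local} and \ref{p:Poisson} and Lemma \ref{l:dom}. So let $\Iex(\pi)<\infty$ and $y\in\mc A$. Fix $a^\pm\in\mc C^1([0,T])$, take $\theta^z_t=e^{a^z_t}$, and set
\[
j(a)=\sum_{z=\pm}\int_0^T\big\{a^z_t\lambda^z_t-w^z_t(e^{a^z_t}-1)\big\}dt.
\]

Let $\delta\in(0,\frac14)$. By Lemma \ref{l:super} we can choose $\eps\le\delta$ such that $B=\bigcup_zB^{n,\eps}_\delta(e^{a^z}-1)$ satisfies $\bb P_n(B)\le e^{-n/\delta}$ for large $n$. Then choose an open $U$ with $\pi\in U\subset U_\eps$ and $\bb P_n(\pi^n\in U)\le e^{-n(\Iex(\pi)-\delta)}$ for large $n$. Let $O=U\times V$, where $V$ is an open neighbourhood of $y$ contained in the uniform ball of radius $\delta$ around $y$.

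On $\{(\pi^n,y^n)\in O\}\setminus B$ we have $\frac1n\log Z^\theta_n\ge j(a)-C\sqrt\delta$. Indeed, integration by parts shows that the first integral in \eqref{e:Z} is within $C\delta$ of $\int a^z_t\lambda^z_t\,dt$. In the second, replacing $c^z(\xi^n_t)$ by $v^z(\rho^{n,\eps}_t)$ costs at most $\delta$, and replacing the latter by $w^z_t$ costs at most $C\sqrt\delta$ by \eqref{e:L1}. Thus
\[
\bb P_n(O)\le e^{-n/\delta}+e^{-n(j(a)-C\sqrt\delta)}\,\bb E_n[Z^\theta_n;\,\pi^n\in U].
\]
The last expectation equals $\bb P_n(\pi^n\in U)$. Letting $\delta\to0$, we obtain $\alpha\le-j(a)-\Iex(\pi)$.

This extends to bounded measurable $a^\pm$, which are a.e.\ limits of uniformly bounded $\mc C^1$ functions. Take for $a^z$ the function $\log(\lambda^z/w^z)$ truncated to $[-q,q]$, with $0/0=1$. By concavity, the integrands in $j(a)$ are non-negative and increase to $\phi(\lambda^z_t|w^z_t)$ as $q\to\infty$. Hence $j(a)\to\Ifl(y|\pi)$.
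\end{proof}

\section{The lower bound}\label{s:lower}

\begin{proposition}\label{p:lower}
If $O\subset\mc E$ is open and $(\pi,y)\in O$, then
\begin{equation}\label{e:lower}
\varliminf_{n\to\infty}\frac1n\log\bb P_n(O)\ge-\mc J(\pi,y).
\end{equation}
\end{proposition}

We may assume $\mc J(\pi,y)<\infty$. If $c^z\equiv0$ for some $z$, then $y^{n,z}$ and $y^z$ both vanish, and we discard that direction. So in the proof each $v^z$ is positive on $(0,1)$.

\subsection{The feedback tilt}
\begin{lemma}\label{l:feedback}
The bound \eqref{e:lower} holds if $\lambda^\pm$ are bounded and $\kappa\le\pi\le1-\kappa$ for some $\kappa>0$.
\end{lemma}
\begin{proof}
Let $R=[\kappa/2,1-\kappa/2]$ and define
\[
\Theta^z(t,\rho)=\begin{cases}\lambda^z_t/v^z(\rho),&\rho\in R,\\ 1,&\rho\notin R,\end{cases}
\qquad\qquad\theta^z_t(\xi)=\Theta^z(t,m(\xi)).
\]
The functions $\Theta^z$ are bounded, so $\theta$ is a $K$-tilt with $K$ independent of $n$ and $\eps$. With $\psi(u)=u\log u-u+1$ we have, for $\rho\in R$,
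\begin{equation}\label{e:cancel}
v^z(\rho)\,\Theta^z(t,\rho)=\lambda^z_t,\qquad v^z(\rho)\,\psi(\Theta^z(t,\rho))=\phi(\lambda^z_t|v^z(\rho)).
\end{equation}
The last expression is Lipschitz in $\rho\in R$, uniformly in $t$.

Choose an open $U'\ni\pi$ such that $U'\times\{\tilde y;\|\tilde y-y\|_\infty\le\delta\}\subset O$ for all small $\delta$, and fix such a $\delta<\frac14$. Let $B$ be the union of the events $B^{n,\eps}_{\delta/2}(F)$ for $F=\Theta^\pm$ and $F=\psi(\Theta^\pm)$. By Lemma \ref{l:super} we can fix $\eps\le\min\{\delta,\kappa/2\}$ such that
\[
\bb P^\theta_n(B)\le e^{-n(\Iex(\pi)+1)}\qquad\text{for large }n.
\]
Put $U=U'\cap U_\eps$.

Under $\bb P^\theta_n(\,\cdot\,|\eta^n)$ the processes
\[
X^z_t=y^{n,z}_t-\int_0^tc^z(\xi^n_s)\theta^z_s(\xi^n_s)\,ds,\qquad Y^z_t=\int_0^t\log\theta^z_s(\xi^n_{s-})\,dX^z_s
\]
are martingales. (Where $\theta^z=0$ there are no jumps in direction $z$, and we read the last integrand as $0$.) Their predictable quadratic variations, $\frac1n\int c^z\theta^z\,ds$ and $\frac1n\int c^z\theta^z(\log\theta^z)^2ds$, are at most $C/n$. Let $\Gamma$ be the event that all these martingales stay in $[-\delta/2,\delta/2]$. By Doob's inequality, for large $n$ we have $\bb P^\theta_n(\Gamma|\eta^n)\ge\frac12$ \emph{whatever the trajectory $\eta^n$}. As the tilt does not change the law of $\eta^n$, the event $G=(\{\pi^n\in U\}\cap\Gamma)\setminus B$ satisfies
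\[
\bb P^\theta_n(G)\ge\tfrac12\bb P_n(\pi^n\in U)-e^{-n(\Iex(\pi)+1)}.
\]
By Proposition \ref{p:KOV},
\begin{equation}\label{e:G}
\varliminf_{n\to\infty}\frac1n\log\bb P^\theta_n(G)\ge-\Iex(\pi).
\end{equation}

We now work on $G$, with $n$ large. By \eqref{e:unif}, $\rho^{n,\eps}_t\in R$ for all $t$. The definitions of $\Gamma$ and $B$ and the first identity in \eqref{e:cancel} show that, for all $t$,
\[
|y^{n,z}_t-y^z_t|=\Big|X^z_t+\int_0^t\Theta^z(s,\rho^{n,\eps}_s)\big\{c^z(\xi^n_s)-v^z(\rho^{n,\eps}_s)\big\}ds\Big|\le\delta.
\]
So $(\pi^n,y^n)\in O$, and \eqref{e:L1} applies. Using \eqref{e:Z}, then the second identity in \eqref{e:cancel}, and finally \eqref{e:L1}, we get
\begin{align*}
\frac1n\log Z^\theta_n&\le\sum_z\Big\{Y^z_T+\int_0^Tc^z(\xi^n_t)\,\psi\big(\Theta^z(t,\rho^{n,\eps}_t)\big)\,dt\Big\}\\
&\le\sum_z\int_0^T\phi\big(\lambda^z_t|v^z(\rho^{n,\eps}_t)\big)\,dt+2\delta\;\le\;\Ifl(y|\pi)+C\sqrt\delta.
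\end{align*}
Consequently
\[
\bb P_n(O)\ge\bb P_n(G)\ge e^{-n(\Ifl(y|\pi)+C\sqrt\delta)}\,\bb P^\theta_n(G).
\]
Apply \eqref{e:G} and let $\delta\to0$.
\end{proof}

\subsection{Removing the bounds}
Let $\bar c\ge1$ be an upper bound for $c^\pm$. For $\lambda\ge0$ and $0\le w\le\bar c$,
\begin{equation}\label{e:LlogL}
\lambda\log^+\lambda+\lambda\log^+(1/w)\le\phi(\lambda|w)+(1+\log\bar c)\lambda+1,
\end{equation}
because $\lambda\log^+\lambda\le\lambda\log\lambda+1$ and $\log^+(1/w)\le\log(\bar c/w)$.

\begin{proof}[Proof of Proposition \ref{p:lower}]
Since $O$ is open, it suffices to approximate $(\pi,y)$ by points for which \eqref{e:lower} is known and along which $\varlimsup\mc J\le\mc J(\pi,y)$.

Assume first that $\kappa\le\pi\le1-\kappa$. Let $y^{(q)}\in\mc A$ have derivatives $\min\{\lambda^z,q\}$. Then $y^{(q)}\to y$ uniformly as $q\to\infty$, so $\pi_t(x^{(q)}_t)\to\pi_t(x_t)$ for a.e.\ $t$ by \eqref{e:holder}. As $v^z$ is bounded away from $0$ on $[\kappa,1-\kappa]$, the integrands of $\Ifl(y^{(q)}|\pi)$ converge a.e.\ and are at most $C(1+\lambda^z\log^+\lambda^z)$. This bound is integrable by \eqref{e:LlogL}. Thus $\mc J(\pi,y^{(q)})\to\mc J(\pi,y)$, and Lemma \ref{l:feedback} gives \eqref{e:lower}.

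For general $\pi$, the previous case applies to $\pi^{(\kappa)}=(1-2\kappa)\pi+\kappa$, which converges to $\pi$ as $\kappa\to0$. The constant path $\frac12$ has finite cost, since $J(H;\frac12)\le0$ for all $H$. By convexity, $\varlimsup_{\kappa\to0}\Iex(\pi^{(\kappa)})\le\Iex(\pi)$. The number $\tilde\rho=(1-2\kappa)\rho+\kappa$ satisfies $\tilde\rho\ge(1-2\kappa)\rho$ and $1-\tilde\rho\ge(1-2\kappa)(1-\rho)$. So \eqref{e:v} gives $v^z(\tilde\rho)\ge(1-2\kappa)^kv^z(\rho)$, and hence
\[
\phi(\lambda|v^z(\tilde\rho))\le\phi(\lambda|v^z(\rho))+k\lambda\,|\log(1-2\kappa)|+C\kappa,
\]
with $C$ depending only on $v^z$. Integrating, $\varlimsup_{\kappa\to0}\Ifl(y|\pi^{(\kappa)})\le\Ifl(y|\pi)$.
\end{proof}

\subsection{End of the proof}\label{s:end}
\begin{proof}[Proof of Theorem \ref{t:flux}]
By Propositions \ref{p:local}--\ref{p:Poisson}, $\pi^n$ is exponentially tight under $\bb P_n$ and $y^n$ is exponentially tight under $\bb Q^{\bar c}_n$. Lemma \ref{l:dom} transfers the latter property to $\bb P_n$, so the pair is exponentially tight. Propositions \ref{p:upper} and \ref{p:lower} are the two remaining conditions in Proposition \ref{p:local}.
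\end{proof}

\begin{proof}[Proof of Theorems \ref{t:walk} and \ref{t:joint}]
The map $y\mapsto y^+-y^-$ modulo $1$ is continuous from $\mc D([0,T];\bb R^2)$ to $\mc D([0,T];\bb T)$. By the contraction principle \cite[Theorem 4.2.1]{DZ}, Theorem \ref{t:joint} follows once we check that, for $\Iex(\pi)<\infty$,
\begin{equation}\label{e:contract}
\inf\{\Ifl(y|\pi);\ y\in\mc A,\ y^+-y^-=x\bmod1\}=\Irw(x|\pi).
\end{equation}
Both sides are infinite unless $x$ is absolutely continuous and $x_0=0$. For such $x$ we fix $t$, omit it, and minimize $\sum_z\phi(\lambda^z|w^z)$ over $\lambda^\pm\ge0$ with $\lambda^+-\lambda^-=x'$. We claim that
\[
\lambda^z_*=\tfrac12\Big(\sqrt{(x')^2+4w^+w^-}+zx'\Big)
\]
is a minimizer, and that the minimum is the integrand of \eqref{e:Irw}.

If $w^+w^->0$, then \eqref{e:phi} gives $\sum_z\phi(\lambda^z|w^z)\ge ax'-\sum_zw^z(e^{za}-1)$, with $a$ as in \eqref{e:Irw}. Equality holds for $\lambda^z=w^ze^{za}=\lambda^z_*$. If $w^+w^-=0$, a finite cost forces one of $\lambda^\pm$ to vanish, so the only candidate is $\lambda^z=(zx')_+=\lambda^z_*$. Its cost is $\phi(|x'|\,|\,w^z)$ if $zx'>0$, and $w^++w^-$ if $x'=0$. Both values agree with \eqref{e:Irw}.

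The functions $\lambda^z_*$ are measurable and bounded by $|x'|+\bar c$, so they define an element of $\mc A$. The infimum in \eqref{e:contract} therefore equals the integral \eqref{e:Irw}. If that integral is finite, so are the integrals \eqref{e:three}, by \eqref{e:LlogL} and $(zx')_+\le\lambda^z_*$. This proves \eqref{e:contract} and Theorem \ref{t:joint}. Contracting onto the second coordinate gives Theorem \ref{t:walk}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAPR} A.~Agazzi, L.~Andreis, R.~I.~A.~Patterson and D.~R.~M.~Renger, Large deviations for Markov jump processes with uniformly diminishing rates, arXiv:2102.13040.

\bibitem{AFJV} L.~Avena, T.~Franco, M.~Jara and F.~V\"ollering, Symmetric exclusion as a random environment: hydrodynamic limits, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 51 (2015); arXiv:1211.3667.

\bibitem{AdHR} L.~Avena, F.~den Hollander and F.~Redig, Large deviation principle for one-dimensional random walk in dynamic random environment: attractive spin-flips and simple symmetric exclusion, \emph{Markov Process. Related Fields} 16 (2010); arXiv:0911.5629.

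\bibitem{AJV} L.~Avena, M.~Jara and F.~V\"ollering, Explicit LDP for a slowed RW driven by a symmetric exclusion process, \emph{Probab. Theory Related Fields} 171 (2018), 865--915; arXiv:1409.3013.

\bibitem{B} P.~Br\'emaud, \emph{Point Processes and Queues: Martingale Dynamics}, Springer, 1981.

\bibitem{dA} A.~de Acosta, Large deviations for vector-valued L\'evy processes, \emph{Stochastic Process. Appl.} 51 (1994), 75--115.

\bibitem{DZ} A.~Dembo and O.~Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.

\bibitem{DF} P.~Diaconis and D.~Freedman, Finite exchangeable sequences, \emph{Ann. Probab.} 8 (1980), 745--764.

\bibitem{HKT} M.~R.~Hil\'ario, D.~Kious and A.~Teixeira, Random walk on the simple symmetric exclusion process, arXiv:1906.03167.

\bibitem{HS} F.~Huveneers and F.~Simenhaus, Random walk driven by the simple exclusion process, \emph{Electron. J. Probab.} 20 (2015), no.~105.

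\bibitem{JM} M.~Jara and O.~Menezes, Symmetric exclusion as a random environment: invariance principle, \emph{Ann. Probab.} 48 (2020); arXiv:1807.05414.

\bibitem{KL} C.~Kipnis and C.~Landim, \emph{Scaling Limits of Interacting Particle Systems}, Springer, 1999.

\bibitem{KOV} C.~Kipnis, S.~Olla and S.~R.~S.~Varadhan, Hydrodynamics and large deviation for simple exclusion processes, \emph{Comm. Pure Appl. Math.} 42 (1989), 115--137.

\bibitem{SW} A.~Shwartz and A.~Weiss, \emph{Large Deviations for Performance Analysis}, Chapman \& Hall, 1995.

\end{thebibliography}

\end{document}
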